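# A short proof of the higher Auslander correspondence for dualizing varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama and Jasso proved that a dualizing $R$-variety is $d$-abelian if and only if it is $d$-Auslander, if and only if it is equivalent to a $d$-cluster-tilting subcategory of the module category of a dualizing $R$-variety. We give a short proof of the full theorem from the definitions, using Yoneda's lemma, minimal injective resolutions and the long exact sequence of Ext. The hardest implication comes down to testing one top-degree Ext functor on one simple module.

## 1. Introduction

### 1.1. Definitions and statement

Fix an integer $d\ge1$ and a commutative artinian ring $R$. Let $D=\operatorname{Hom}_R(-,E)$, where $E$ is the injective envelope of $R/\operatorname{rad}R$. A *variety* is an essentially small, Hom-finite, Krull–Schmidt, additive $R$-category $\mathcal A$. An $\mathcal A$-module is a contravariant $R$-linear functor from $\mathcal A$ to $R$-modules, and $\operatorname{mod}\mathcal A$ is the category of finitely presented modules. Put
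$$P_a=\mathcal A(-,a),\qquad P^a=\mathcal A(a,-),\qquad I_a=DP^a .$$
Yoneda's lemma gives $\operatorname{Hom}(P_a,M)=M(a)$ and $\operatorname{Hom}(M,I_a)=DM(a)$.

The variety $\mathcal A$ is *dualizing* [AR] if $D$ sends $\operatorname{mod}\mathcal A$ into $\operatorname{mod}\mathcal A^{\rm op}$ and conversely. Then $\operatorname{mod}\mathcal A$ is closed under cokernels and, by duality, under kernels. So it is abelian, with enough projectives (the $P_a$) and enough injectives (the $I_a$). Its global dimension $\operatorname{gl.dim}\mathcal A$ equals $\operatorname{gl.dim}\mathcal A^{\rm op}$, again by duality.

We use the following notions from [IJ].

* A complex $a_{d+1}\to\dots\to a_0$ in $\mathcal A$ is *left $d$-exact* if $0\to P_{a_{d+1}}\to\dots\to P_{a_0}$ is exact. It is *right $d$-exact* if $0\to P^{a_0}\to\dots\to P^{a_{d+1}}$ is exact, and *$d$-exact* if it is both.
* A variety $\mathcal A$ is *$d$-abelian* if both $\mathcal A$ and $\mathcal A^{\rm op}$ satisfy two axioms. **(A1)** Every morphism is the last map of a left $d$-exact complex. **(A2)** Every epimorphism is the last map of a $d$-exact complex.
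* A dualizing variety $\mathcal A$ is *$d$-Auslander* if $\operatorname{gl.dim}\mathcal A\le d+1\le\operatorname{dom.dim}\mathcal A$. The second inequality means that each $P_a$ has an injective resolution whose terms in degrees $0,\dots,d$ are projective.
* For a dualizing variety $\mathcal B$, a full subcategory $\mathcal M\subseteq\operatorname{mod}\mathcal B$ is *$d$-cluster-tilting* if every object of $\operatorname{mod}\mathcal B$ has a left and a right $\mathcal M$-approximation, and
$$\mathcal M=\{X:\operatorname{Ext}^i(\mathcal M,X)=0\text{ for }0<i<d\}=\{X:\operatorname{Ext}^i(X,\mathcal M)=0\text{ for }0<i<d\}.$$

Call $M\in\operatorname{mod}\mathcal A$ *effaceable* if $\operatorname{Hom}(M,P_x)=0$ for all $x$. Quotients of effaceable modules are effaceable. The condition written ${}^\perp\mathcal A_{\mathcal A}\subset{}^{\perp_d}\mathcal A_{\mathcal A}$ in [IJ] reads:

**(G)** If $M$ is effaceable, then $\operatorname{Ext}^i(M,P_x)=0$ for all $x\in\mathcal A$ and $0\le i\le d$.

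**Theorem** (Iyama–Jasso [IJ, Theorem 1.2]). *For a dualizing variety $\mathcal A$, the following are equivalent.*

* **(a)** *$\mathcal A$ is $d$-abelian.*
* **(b)** *There are a dualizing variety $\mathcal B$ and a fully faithful functor $F\colon\mathcal A\to\operatorname{mod}\mathcal B$ whose essential image is $d$-cluster-tilting.*
* **(c)** *$\mathcal A$ is $d$-Auslander.*
* **(d)** *$\operatorname{gl.dim}\mathcal A\le d+1$, and both $\mathcal A$ and $\mathcal A^{\rm op}$ satisfy* (G).

### 1.2. Previous work

For Artin algebras, (b)⇔(c) is due to Auslander [Au] when $d=1$ and to Iyama [Iy] in general. Beligiannis [Be] proved a version for more general categories, without condition (a). Jasso [Ja, Theorem 3.16] proved (b)⇒(a). Kong [Ko, Appendix A] proved (a)⇒(b) for $d=1$ when there are finitely many indecomposables.

There are related results for general $d$-abelian categories. Jasso [Ja, Theorem 3.20] and Kvamme [Kv1] showed that a small $d$-abelian category with enough projectives is $d$-cluster-tilting in the category of finitely presented modules over its projectives. Gulisz [Gu] reformulated the axioms in terms of finitely presented functors. He also characterized $d$-abelian categories with enough injectives or projectives by global and dominant dimension. Kvamme [Kv2] and Ebrahimi and Nasr-Isfahani [EN] showed that every small $d$-abelian category is $d$-cluster-tilting in some abelian category.

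To deduce the Theorem from these results, one must still show that a $d$-abelian dualizing variety has enough projectives, and that they form a dualizing variety. The only earlier proof of the whole Theorem that I know is the one in [IJ].

### 1.3. What is new

The contribution is the proof, which is simpler in two places.

1. The main implication (d)⇒(c) follows from one short lemma (§4). The lemma needs no induction and is the same for all $d$.
2. The implication (c)⇒(b) uses dominant dimension on one side only, because the faithfulness of $F$ supplies what is needed to show that $\mathcal B$ is dualizing (§5, Step 3). The left–right symmetry of (c) becomes a consequence of the proof.

The table shows what is removed. Numbers refer to the arXiv version of [IJ].

| Step | Ingredients in [IJ] | Replacement here |
|---|---|---|
| (d)⇒(c) | Auslander–Bridger sequence (2.7); higher transposes (2.8); tensor products and a Tor–Ext formula (2.9); an $\operatorname{Ext}^{d+1}$-duality (3.3); a Gorenstein property (3.4); a bound on projective dimensions of injectives (3.6); a descending induction (3.7) | The lemma in §4 |
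| (c)⇒(b) | Three quoted results: symmetry of dominant dimension; functorially finite subcategories are dualizing (2.4); the one-sided criterion for cluster tilting (2.13) | Direct verification in §5 |
| (b)⇒(a) | Jasso's theorem (2.21), quoted | §6 and §3 |

The other ingredients are known, and I prove them again here. The dictionary in §3 appears in [IJ, §3.1] and [Gu]. The first paragraph of the proof of the lemma, and the deduction after the lemma, use the ideas of [IJ, 3.2 and 3.5]. The rest of that proof is a short argument for the dualizing case of [Ja, Theorem 3.12]. The division of simple modules into torsionless ones and those of large grade also appears in [Ri]. Step 1 of §5 and all of §6 are the classical arguments of [Au, Iy]. Steps 2 and 4 of §5 follow [Ja, Lemma 3.22] and [Kv1].

No result from these papers is used without proof.

## 2. Two standard facts

From now on $\mathcal A$ is a dualizing variety. We need two standard facts about simple modules and minimal resolutions (cf. [AR]).

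**(S)** *For indecomposable $b$, the module $I_b$ has a simple submodule $S_b\in\operatorname{mod}\mathcal A$ contained in every nonzero submodule. It is a quotient of $P_b$, and $S_b(x)\ne0$ exactly when $b$ is a summand of $x$.*

Indeed, $\operatorname{End}(b)$ is local, so the morphisms out of $b$ that are not split monomorphisms form the largest proper submodule of $P^b$. Let $S_b$ be the dual of the quotient. Since $S_b(b)\neq0$, it is the image of a map $P_b\to I_b$, and so is finitely presented.

**(M)** *Each $M\in\operatorname{mod}\mathcal A$ has an injective resolution $E^\bullet$, called minimal, such that $\operatorname{Ext}^i(S_b,M)\ne0$ for every indecomposable summand $I_b$ of $E^i$.*

Indeed, embed $M$ in a sum $E^0$ of as few indecomposable injectives as possible. Then $M$ meets each of these summands nontrivially, so it contains the socle of $E^0$. Continue with $E^0/M$. The resulting complex $\operatorname{Hom}(S_b,E^\bullet)$ has zero differential, so $\operatorname{Ext}^i(S_b,M)=\operatorname{Hom}(S_b,E^i)$.

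We now prove (a)⇔(d) and (d)⇒(c)⇒(b)⇒(d).

## 3. Proof of (a)⇔(d)

Let $f\colon a_1\to a_0$ be a morphism and put $M=\operatorname{coker}(P_{a_1}\to P_{a_0})$. Every finitely presented module arises in this way. A left $d$-exact complex $a_\bullet$ ending in $f$ is the same as an extension of this presentation to a projective resolution
$$0\to P_{a_{d+1}}\to\dots\to P_{a_0}\to M\to0 .$$
Thus (A1) is equivalent to $\operatorname{gl.dim}\mathcal A\le d+1$.

Given such a resolution, $\operatorname{Ext}^*(M,P_x)$ is the cohomology of
$$0\to\mathcal A(a_0,x)\to\dots\to\mathcal A(a_{d+1},x)\to0 .$$
Hence $f$ is an epimorphism exactly when $M$ is effaceable. Likewise, $a_\bullet$ is right $d$-exact exactly when $\operatorname{Ext}^i(M,P_x)=0$ for all $x$ and $0\le i\le d$. So, given (A1), axiom (A2) is equivalent to (G). The same applies to $\mathcal A^{\rm op}$. ∎

## 4. Proof of (d)⇒(c)

**Lemma.** *Assume* (d). *If $S_b$ embeds in a projective module $P_a$, then $I_b$ is projective.*

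*Proof.* First, every effaceable module $M$ vanishes at $b$. Otherwise there is a nonzero map $M\to I_b$, and its image $N$ contains $S_b$. Both $N$ and $N/S_b$ are effaceable. By (G) we have $\operatorname{Ext}^1(N/S_b,P_a)=0$, so the embedding $S_b\to P_a$ extends to a nonzero map $N\to P_a$. This is a contradiction. Since epimorphisms present effaceable modules, we conclude:
$$\mathcal A(b,f)\text{ is surjective for every epimorphism } f \text{ of }\mathcal A.\tag{1}$$

We must show that $P^b=DI_b$ is injective in $\operatorname{mod}\mathcal A^{\rm op}$. Suppose instead that its injective dimension is $k$, with $1\le k\le d+1$. By (M), there is a simple $T\in\operatorname{mod}\mathcal A^{\rm op}$ with $\operatorname{Ext}^k(T,P^b)\ne0$. An embedding $T\subseteq P^z$ would give an exact sequence
$$0=\operatorname{Ext}^k(P^z,P^b)\to\operatorname{Ext}^k(T,P^b)\to\operatorname{Ext}^{k+1}(P^z/T,P^b)=0 ,$$
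which is impossible. Being simple, $T$ is therefore effaceable. Condition (G) for $\mathcal A^{\rm op}$ now forces $k=d+1$.

Take a projective resolution $0\to P^y\to P^x\to\dots\to T\to0$ of length $d+1$. The injectivity of $P^y\to P^x$ says that the corresponding morphism $f\colon x\to y$ is an epimorphism. By Yoneda's lemma and (1),
$$\operatorname{Ext}^{d+1}(T,P^b)=\operatorname{coker}\mathcal A(b,f)=0 .$$
This contradicts the choice of $T$. ∎

Now let $E^\bullet$ be a minimal injective resolution of any $P_a$. Let $I_b$ be an indecomposable summand of $E^i$, where $0\le i\le d$. Then $\operatorname{Ext}^i(S_b,P_a)\neq0$, so $S_b$ is not effaceable, by (G). Being simple, it embeds in a projective module, and the lemma shows that $I_b$ is projective. Thus $E^0,\dots,E^d$ are projective, which proves (c). ∎

## 5. Proof of (c)⇒(b)

Condition (b) is self-dual, since $F$ can be replaced by $DF\colon\mathcal A^{\rm op}\to\operatorname{mod}\mathcal B^{\rm op}$. So it suffices to prove (b) for $\mathcal A$ assuming that $\mathcal A^{\rm op}$ is $d$-Auslander. Put
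$$\mathcal B=\{b\in\mathcal A: P^b\text{ is injective in }\operatorname{mod}\mathcal A^{\rm op}\},\qquad Fa=P_a|_{\mathcal B}.$$
The full subcategory $\mathcal B$ is closed under finite sums and summands, so it is a variety. Let $\mathcal M$ be the essential image of $F$.

For $b\in\mathcal B$ we have $(Fa)(b)=\operatorname{Hom}(P_b,P_a)=\operatorname{Hom}(P^a,P^b)$, where $P_b$ is projective and $P^b$ is injective. Hence:

**(E)** *A complex in $\mathcal A$ becomes exact under $F$ if it becomes exact under either $a\mapsto P_a$ or $a\mapsto P^a$.*

We compute Ext over $\mathcal B$ by projective resolutions in the category of all $\mathcal B$-modules. By Step 3 below, this agrees with Ext in $\operatorname{mod}\mathcal B$.

**Step 1. $F$ is a fully faithful functor into $\operatorname{mod}\mathcal B$, and $\operatorname{Ext}^i(\mathcal M,\mathcal M)=0$ for $0<i<d$.**

By hypothesis, each $a$ has an exact sequence
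$$0\to P^a\to P^{b_0}\to\dots\to P^{b_d},\qquad b_i\in\mathcal B.\tag{2}$$
By (E), the sequence $Fb_d\to\dots\to Fb_0\to Fa\to0$ is exact. Since $Fb_i=\mathcal B(-,b_i)$, it is the beginning of a projective resolution, and $Fa\in\operatorname{mod}\mathcal B$. Applying $\operatorname{Hom}(-,Fx)$ to $Fb_\bullet$ gives
$$\mathcal A(b_0,x)\to\dots\to\mathcal A(b_d,x).$$
By (2), its cohomology is $\mathcal A(a,x)$ in degree $0$ and zero in degrees $0<i<d$. So $F\colon\mathcal A(a,x)\to\operatorname{Hom}(Fa,Fx)$ is bijective, and $\operatorname{Ext}^i(Fa,Fx)=0$ for $0<i<d$.

**Step 2. Every $X\in\operatorname{mod}\mathcal B$ has exact sequences**
$$0\to X\xrightarrow{\ \iota\ }Fa^1\to\dots\to Fa^d\to0,\tag{3}$$
$$0\to Fc_d\to\dots\to Fc_1\xrightarrow{\ \pi\ }X\to0,\tag{4}$$
**where $\iota$ is a left and $\pi$ a right $\mathcal M$-approximation.**

By the bound on global dimension, (A1) holds for $\mathcal A$ and $\mathcal A^{\rm op}$. Write $X=\operatorname{coker}Ff$, and extend $f\colon u\to v$ to a right $d$-exact complex $u\to v\to a^1\to\dots\to a^d$. Then (E) gives (3). By Step 1, a map $X\to Fx$ corresponds to a map $v\to x$ whose composite with $f$ is zero. Such a map factors through $v\to a^1$, so $\iota$ is a left approximation.

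By (3), we have $X=\ker Fg$ for the map $g\colon a^1\to a^2$, where $a^2=0$ if $d=1$. Extend $g$ to a left $d$-exact complex $c_d\to\dots\to c_1\to a^1\to a^2$. Then (E) gives (4). A map $Fx\to X$ corresponds to a map $x\to a^1$ whose composite with $g$ is zero. Such a map factors through $c_1\to a^1$, so $\pi$ is a right approximation.

**Step 3. $\mathcal B$ is dualizing.**

Restriction to $\mathcal B$ is exact and sends $P_a$ to $Fa$, so it sends $\operatorname{mod}\mathcal A$ into $\operatorname{mod}\mathcal B$. Any $Y\in\operatorname{mod}\mathcal B^{\rm op}$ is the restriction of the module $N\in\operatorname{mod}\mathcal A^{\rm op}$ presented by the same morphism. Hence $DY=(DN)|_{\mathcal B}$ lies in $\operatorname{mod}\mathcal B$.

For the other direction, let $P_a\subseteq E^0$ begin a minimal injective resolution, and let $I_b$ be an indecomposable summand of $E^0$. By (S) and (M), there is a nonzero composite $P_b\to S_b\to P_a$. Its restriction to $\mathcal B$ is nonzero because $F$ is faithful. So $S_b|_{\mathcal B}\ne0$, and (S) gives $b\in\mathcal B$. It follows that $E^0=I_e$ for some $e\in\mathcal B$, and $Fa$ embeds in $I_e|_{\mathcal B}=D\mathcal B(e,-)$.

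By (3), every $X\in\operatorname{mod}\mathcal B$ therefore embeds in some $D\mathcal B(e,-)$. The cokernel is finitely presented by the first paragraph, so it embeds in some $D\mathcal B(e',-)$. Dualizing gives an exact sequence $\mathcal B(e',-)\to\mathcal B(e,-)\to DX\to0$. Thus $DX\in\operatorname{mod}\mathcal B^{\rm op}$.

**Step 4. $\mathcal M$ is $d$-cluster-tilting.**

By Steps 1 and 2, it remains to show that both Ext-orthogonal classes are contained in $\mathcal M$. Note that $\mathcal M$ is closed under summands, because $F$ is fully faithful and idempotents split in $\mathcal A$.

Suppose $\operatorname{Ext}^i(\mathcal M,X)=0$ for $0<i<d$. Break (3) into short exact sequences $0\to C^{i}\to Fa^{i+1}\to C^{i+1}\to0$, with $C^0=X$ and $C^d=0$. The connecting maps give injections
$$\operatorname{Ext}^1(C^1,X)\hookrightarrow\dots\hookrightarrow\operatorname{Ext}^d(C^d,X)=0 .$$
So $\iota$ splits and $X\in\mathcal M$. Dually, if $\operatorname{Ext}^i(X,\mathcal M)=0$ for $0<i<d$, the same argument applied to (4) shows that $\pi$ splits, so again $X\in\mathcal M$. ∎

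## 6. Proof of (b)⇒(d)

Since (b) is self-dual, it suffices to prove (A1) and (G) for $\mathcal A$. Identify $\mathcal A$ with a $d$-cluster-tilting subcategory of $\operatorname{mod}\mathcal B$. By definition, it contains all projective and all injective objects of $\operatorname{mod}\mathcal B$.

**Proof of (A1).** Given $f\colon a_1\to a_0$, let $K_1$ be its kernel in $\operatorname{mod}\mathcal B$. Right $\mathcal A$-approximations are surjective, because $\mathcal A$ contains the projectives. Taking them successively gives exact sequences
$$0\to K_{i+1}\to a_{i+1}\to K_i\to0\qquad(1\le i<d).$$
We claim that $\operatorname{Ext}^j(\mathcal A,K_i)=0$ for $0<j<i\le d$. This is vacuous for $i=1$. For $x\in\mathcal A$ and $0<j\le i<d$, consider the exact sequence
$$\operatorname{Ext}^{j-1}(x,a_{i+1})\to\operatorname{Ext}^{j-1}(x,K_i)\to\operatorname{Ext}^j(x,K_{i+1})\to\operatorname{Ext}^j(x,a_{i+1})=0 .$$
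The first map is surjective: for $j=1$ by the approximation property, and for $j>1$ because its target is zero by induction. This proves the claim.

Hence $K_d\in\mathcal A$. The complex $K_d\to a_d\to\dots\to a_1\to a_0$ is left $d$-exact by construction.

**Proof of (G).** Let $J=D\mathcal B(b,-)$ be an injective object of $\operatorname{mod}\mathcal B$, and put $p=\mathcal B(-,b)\in\mathcal A$. For $x\in\mathcal A$ we have natural isomorphisms
$$\operatorname{Hom}(x,J)\cong D(x(b))\cong D\operatorname{Hom}(p,x).$$
So the projective $\mathcal A$-module $P_J\cong I_p$ is also injective.

Now take an injective resolution $J^\bullet$ of $a\in\mathcal A$ in $\operatorname{mod}\mathcal B$. Since $\operatorname{Ext}^i(\mathcal A,a)=0$ for $0<i<d$, the sequence
$$0\to P_a\to P_{J^0}\to\dots\to P_{J^d}\tag{5}$$
is exact. It is therefore the beginning of an injective resolution of $P_a$. If $M$ is effaceable, then $\operatorname{Hom}(M,P_{J^i})=0$, and so $\operatorname{Ext}^i(M,P_a)=0$, for $0\le i\le d$.

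This completes the proof of the Theorem. ∎

## 7. The $d\mathbb Z$-version

The case $d=1$ of the Theorem gives [IJ, Theorem 1.1]. For completeness we also deduce [IJ, Theorem 1.3].

**Corollary.** *For a dualizing variety $\mathcal A$, the following conditions are equivalent. They are also equivalent to the same conditions for $\mathcal A^{\rm op}$.*

* **(a′)** *$\mathcal A$ is $d$-abelian, and each $a$ begins a $d$-exact complex $a\to J^0\to\dots\to J^{d-1}\to c$ in which the $J^i$ are injective objects of $\mathcal A$.*
* **(b′)** *Condition* (b) *holds with $\operatorname{Ext}^i(F\mathcal A,F\mathcal A)=0$ for all $i\notin d\mathbb Z$.*
* **(c′)** *$\mathcal A$ is $d$-Auslander, and each $a$ has an exact sequence $0\to P_a\to E^0\to\dots\to E^{d-1}\to P_c\to M\to0$ with the $E^i$ projective-injective and $M$ effaceable.*

The last requirement is the one written $\Omega^{-d}(\mathcal A_{\mathcal A})\subseteq\Omega({}^\perp\mathcal A_{\mathcal A})$ in [IJ].

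*Proof.* By the Theorem, we may assume that $\mathcal A$ is $d$-cluster-tilting in $\operatorname{mod}\mathcal B$. It contains the projective and injective modules. Hence monomorphisms, epimorphisms and injective objects of $\mathcal A$ are also such in $\operatorname{mod}\mathcal B$, and conversely. By dimension shifting, the vanishing in (b′) is equivalent to the existence, for each $a\in\mathcal A$, of an exact sequence
$$0\to a\to J^0\to\dots\to J^{d-1}\to c\to0\tag{6}$$
in $\operatorname{mod}\mathcal B$ with all $J^i$ injective and $c\in\mathcal A$.

Such a sequence is left $d$-exact by (5), and it ends in an epimorphism. By §3 it is $d$-exact, and its last map presents an effaceable module. Since each $P_{J^i}$ is injective, this gives (a′) and (c′).

Conversely, each of (a′) and (c′) provides a left $d$-exact complex $a\to J^0\to\dots\to J^{d-1}\to c$ that ends in an epimorphism and has all $J^i$ injective. For (c′), write $E^i=P_{J^i}$; the injectivity of this module makes $J^i$ an injective object of $\mathcal A$. Applying $\operatorname{Hom}(\mathcal B(-,b),-)$ for all $b\in\mathcal B$ shows that this complex is an exact sequence of the form (6).

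Finally, (b′) is self-dual. ∎
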